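\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathcal H_T}
\newcommand{\KK}{\mathcal K_T}
\newcommand{\MM}{\mathcal M_T}
\newcommand{\dd}{\mathsf d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\title{A bootstrapped test of covariance stationarity over all lags,\\ under sharp moment and mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hill and Li test for covariance stationarity by bootstrapping the largest orthonormal transform of the lagged products of a time series of length $T$. They assume subexponential tails, and under stretched exponential strong mixing they allow about $T^{1/9}$ lags and $o(\sqrt T)$ Walsh functions. We prove that the test has asymptotically exact size with all $T$ lags and, after a recentering, with all Walsh functions. It suffices that the series has $p>4$ bounded moments and strong mixing coefficients $O(n^{-a})$ with $a>p/(p-4)$. This is the classical condition for asymptotic normality of a single sample autocovariance. The threshold is exact: whenever $a(p-4)\le p$ there is a covariance stationary array that the test rejects with probability tending to one. Under physical dependence we obtain the same conclusion from a condition that is sharp up to logarithms. The main tool is a Hoffmann-J{\o}rgensen inequality for strongly mixing vectors, in which polynomially many coordinates cost only a factor $T^{o(1)}$.
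\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_T$ be observations with a common mean, and put $\gamma_h(t)\equiv\Cov(X_t,X_{t+h})$. We are interested in the hypothesis
\[
H_0:\ \gamma_h(t)=\gamma_h\quad\text{for all }h\ge0\text{ and }1\le t\le T-h .
\]
The series may be nonlinear, and under $H_0$ its higher moments may still change over time. A departure from $H_0$ can occur at any lag and on any time scale. One would therefore like a test that searches all of them, and that tolerates the power law tails of economic data.

\citet{JWW} compare autocovariances across subsamples defined by Walsh functions, for linear processes with iid innovations. \citet{HL} [HL] remove linearity. They maximize a correlation difference over lags $h\le\HH$ and basis functions $k\le\KK$, and they calibrate the maximum with a dependent wild bootstrap. The table compares the conditions for correct size in their main result (their Theorem 4.1) with those of Theorem \ref{thm:boot} below. Here $b_T$ is the bootstrap block size and $\iota>0$ is arbitrarily small.

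\begin{center}\small
\begin{tabular}{lll}
\hline
 & HL & This paper\\ \hline
tails & subexponential & $p>4$ moments\\
strong mixing rate & $\exp\{-Kn^{\phi}\}$ & $n^{-a}$, $a>p/(p-4)$\\
$\HH$ under mixing & $O(T^{1/9}(\ln T)^{1/3})$ & up to $T-1$\\
$\HH$ under physical dependence & $O(T^{1-\iota}/b_T)$ & up to $T-1$\\
$\KK$ for the Walsh basis & $o(\sqrt T)$ & up to $T-1$ (recentered, or $T=2^n$)\\
$b_T$ & from $T^{\iota}$ to $T^{1/2-\iota}$ & from $T^{\iota}$ to $T^{1-\iota}$\\
long run covariances of products & nondegenerate, convergent & no condition\\ \hline
\end{tabular}
\end{center}

HL apply high dimensional central limit theorems, such as that of \citet{CCW}, to the vector $(X_tX_{t+h})_{h\le\HH}$. This vector has memory of length $\HH$ even when $X_t$ is iid, so the route closes before $\HH$ reaches $T$. The same holds for the rate-optimal bound of \citet[Theorem 1.1]{JPW}, whose dependence constant for these products is at least of order $\sqrt{\HH}$.

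The closest results designed for autocovariances are the following. \citet{XW} obtain a Gumbel limit for strictly stationary series with $p>4$ moments and $O(T^\eta)$ lags, $\eta<1$. They note that their method does not appear to reach the whole range of lags. \citet{ZPP} give Gaussian and wild bootstrap approximations for weakly stationary series, with at least eight moments and fewer than $T^{1/24}$ lags. For independent data, \citet{Koike} treats maxima of quadratic forms, and \citet{Kasugai} obtains a limit law over all lags under exponential moments. We know of no earlier distributional approximation over all lags for general weakly dependent series.

We prove such an approximation and show that the bootstrap reproduces it. The exponent $p/(p-4)$ is the one that the central limit theorem of \citet{Ibragimov} requires for the single sum $\sum_tX_t^2$. Maximizing over $T^2$ sums thus needs no additional moments and no faster mixing. We also show that the test itself fails at that exponent.

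Section \ref{sec:stat} defines the statistic. Sections \ref{sec:asym} and \ref{sec:boot} contain the Gaussian approximation and the bootstrap theory. Section \ref{sec:sharp} shows that the assumptions are sharp, and Section \ref{sec:conc} concludes. Proofs are in the Appendix.

The law of $(X_t)_{t\le T}$ may depend on $T$, so our limits are uniform over the processes satisfying the assumptions with given constants. For a vector or matrix, $|\cdot|$ is the largest absolute entry and $|\cdot|_2$ is the Euclidean norm. We write $\|V\|_r\equiv(E|V|^r)^{1/r}$, $\#$ for cardinality and $I(\cdot)$ for an indicator. The letter $K$ denotes constants that do not depend on $T$, and $awp1$ means with probability tending to one.

\section{Max-correlation with orthonormal transformation}\label{sec:stat}

Take functions $\mathcal B_k:[0,1)\to\{-1,1\}$ and put $B_k(t)\equiv\mathcal B_k((t-1)/T)$. The leading example is the Walsh basis $\{W_k\}$, ordered by the number of sign changes. The functions $W_0,\dots,W_{2^n-1}$ are constant on the dyadic intervals of length $2^{-n}$. When these intervals are labeled by their binary digits, the functions are the characters of the group $\mathbb Z_2^n$. The composite Haar functions of HL are $\psi_k=W_{2^k-1}$.

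For $1\le t\le T-h$ we use either the \emph{original} or the \emph{recentered} weights,
\[
w_{h,k}(t)\equiv B_k(t)\qquad\text{or}\qquad w_{h,k}(t)\equiv B_k(t)-\frac1{T-h}\sum_{s=1}^{T-h}B_k(s).
\]
With $\bar X$ the sample mean, $\hat X_t\equiv X_t-\bar X$ and $\hat\gamma_h\equiv T^{-1}\sum_{t\le T-h}\hat X_t\hat X_{t+h}$, the statistic is
\[
\MM\equiv\max_{0\le h\le\HH,\ 1\le k\le\KK}\Big|\frac1{\sqrt T}\sum_{t=1}^{T-h}w_{h,k}(t)\hat X_t\hat X_{t+h}\Big| .
\]
HL use the original weights. They also divide the statistic and its bootstrap version by $\hat\gamma_0$. That factor cancels from the p-value, so we omit it.

Recentered weights sum to zero. For the original weights we need approximate balance:
\begin{equation}\label{balance}
\beta_T\equiv\sum_{k=1}^{\KK}\Big(\sum_{t=1}^TB_k(t)\Big)^2=o(T).
\end{equation}
Each dyadic interval of length $2^{-n}$ contains $T2^{-n}$ of the points $(t-1)/T$, up to an error of at most one. By Parseval's identity on $\mathbb Z_2^n$, the functions $W_1,\dots,W_{2^n-1}$ together contribute at most $4^n$ to $\beta_T$. Thus $\beta_T\le4\KK^2$ for Walsh functions and $\beta_T\le4^{\KK}$ for composite Haar functions. For both systems, \eqref{balance} covers the whole range of $\KK$ allowed by HL. For Walsh functions with $T$ a power of two and $\KK\le T-1$ we have $\beta_T=0$.

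\section{Asymptotic theory}\label{sec:asym}

Since $\MM$ is location invariant, we take $EX_t=0$. Let $d\le T^\kappa$ for a fixed $\kappa$. For $j=1,\dots,d$ take any lag $h_j\in\{0,\dots,T-1\}$ and any nonrandom weights with $|w_j(t)|\le2$. Define
\[
Z_j\equiv\frac1{\sqrt T}\sum_{t=1}^{T-h_j}w_j(t)\{X_tX_{t+h_j}-\gamma_{h_j}(t)\},
\]
and let $G$ be a centered Gaussian vector with the covariance matrix of $Z=(Z_j)_{j\le d}$.

For random vectors $\zeta,\zeta'$ in $\mathbb R^d$, let $\dd(\zeta,\zeta')$ be the infimum of the $\varepsilon>0$ such that
\[
P(|\zeta+\mu|\le x)\le P(|\zeta'+\mu|\le x+\varepsilon/\ln T)+\varepsilon\qquad\text{for all }x\in\mathbb R,\ \mu\in\mathbb R^d,
\]
and such that the same holds with $\zeta$ and $\zeta'$ exchanged. This is a pseudometric on laws.

\subsection{Mixing}

For $\sigma$-fields $\mathcal A,\mathcal A'$ let $\alpha(\mathcal A,\mathcal A')\equiv\sup|P(A\cap A')-P(A)P(A')|$ over $A\in\mathcal A$, $A'\in\mathcal A'$. Put $\alpha(n)\equiv\sup_t\alpha(\sigma(X_s:s\le t),\sigma(X_s:s\ge t+n))$.

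\begin{assumption}\label{a1} For some $p>4$:\\
$a$. (weak dependence) $\alpha(n)\le Kn^{-a}$ for all $n\ge1$, where $a>p/(p-4)$.\\
$b$. (moments) $\max_t\|X_t\|_p\le K$.
\end{assumption}

\begin{theorem}\label{thm:mix}
Under Assumption \ref{a1} we have $\max_jEZ_j^2\le K$ and $\dd(Z,G)\to0$. If also $\liminf_T\max_jEZ_j^2>0$, then
\[
\sup_x\big|P(|Z|\le x)-P(|G|\le x)\big|\to0 .
\]
\end{theorem}

\begin{remark}
The theorem does not assume $H_0$. With $w_j\equiv1$ it covers $\max_{0\le h<T}\sqrt T|\tilde\gamma_h-E\tilde\gamma_h|$, where $\tilde\gamma_h\equiv T^{-1}\sum_tX_tX_{t+h}$. This is the whole range of lags discussed by \citet{XW}.
\end{remark}

\begin{remark}
The Gaussian vector has to change with $T$. HL express their limit as the maximum of an infinite Gaussian array. For Gaussian white noise that array contains infinitely many independent $N(0,1)$ variables, and its maximum is infinite.
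\end{remark}

A union bound over $j$ would make the required mixing rate depend on $d$. The next inequality avoids this. Its proof iterates the first passage argument of \citet{HJ}, applied to the \emph{number} of large coordinates.

\begin{lemma}\label{lem:HJ}
Let $\zeta_1,\dots,\zeta_R$ be random vectors in $\mathbb R^d$ with $\alpha(\sigma(\zeta_i:i\le u),\sigma(\zeta_i:i\ge u+2))\le\alpha$ for all $u$. For $\lambda>0$ put $\pi\equiv\max_jP(\max_{u\le v}|\sum_{i=u}^v\zeta_{i,j}|>\lambda)$. Then for every integer $N\ge1$,
\[
P\Big(\Big|\sum_{i=1}^R\zeta_i\Big|>4^N\lambda\Big)\le P\big(\max_i|\zeta_i|>\lambda\big)+Nd^{1/N}\{\pi+10(R-1)\alpha\}.
\]
\end{lemma}

\subsection{Physical dependence}

As in \citet{Wu}, suppose that $X_t=g_{T,t}(\epsilon_t,\epsilon_{t-1},\dots)$ with iid $\epsilon_t$. Let $X_t^{(u)}$ be obtained by replacing $\epsilon_u$ with an independent copy.

\medskip\noindent\textbf{Assumption \ref{a1}.a$^*$.} \emph{$\max_t\|X_t-X_t^{(t-i)}\|_4\le\theta(i)$ for all $i\ge0$, where $\theta$ is a fixed nonincreasing sequence with $\sum_{i\ge1}\theta(i)(\ln i)^2<\infty$.}

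\begin{theorem}\label{thm:phys}
Theorem \ref{thm:mix} remains true with Assumption \ref{a1}.a$^*$ in place of Assumption \ref{a1}.a.
\end{theorem}

\section{Dependent wild bootstrap}\label{sec:boot}

We use the blockwise multipliers of \citet{Shao} and HL. Cut $\{1,\dots,T\}$ into consecutive blocks $\mathfrak B_s$ of length $b_T$, the last possibly shorter. Let $\xi_s$ be iid $N(0,1)$ and independent of the data, and put $\varphi_t\equiv\xi_s$ for $t\in\mathfrak B_s$. Define
\begin{equation}\label{Mstar}
\MM^*\equiv\max_{0\le h\le\HH,\ 1\le k\le\KK}\Big|\frac1{\sqrt T}\sum_{t=1}^{T-h}\varphi_tw_{h,k}(t)\{\hat X_t\hat X_{t+h}-\hat\gamma_h\}\Big| .
\end{equation}
The p-value $\hat p_T$ is the proportion of independent draws of $\MM^*$ that are at least $\MM$. The number of draws tends to infinity with $T$.

\begin{remark}
With the original weights, \eqref{Mstar} is the second of the two centerings in HL. Their first subtracts the sample mean of $X_tX_{t+h}B_k(t)$, and it is not equivalent. At $(h,k)=(0,1)$ it leaves block sums near $\pm b_T\gamma_0$, so its bootstrap variance is of order $b_T$.
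\end{remark}

\begin{assumption}\label{a2}\ \\
$a$. (search range) $0\le\HH\le T-1$, $1\le\KK\le T^{K}$, and $\mathcal B_1=W_1$.\\
$b$. (block size) $T^\iota\le b_T\le T^{1-\iota}$ for some $\iota\in(0,1/2]$.
\end{assumption}

To describe power, put $\bar\gamma_h\equiv T^{-1}\sum_{t\le T-h}\gamma_h(t)$ and
\[
\Delta_T\equiv\max_{h\le\HH,\,k\le\KK}\Big|\frac1{\sqrt T}\sum_{t=1}^{T-h}w_{h,k}(t)\gamma_h(t)\Big|,\qquad
\mathcal V_T\equiv\max_{h\le\HH}\frac1T\sum_{t=1}^{T-h}\{\gamma_h(t)-\bar\gamma_h\}^2 .
\]

\begin{theorem}\label{thm:boot}
Let Assumptions \ref{a1}.b and \ref{a2} hold, together with Assumption \ref{a1}.a or \ref{a1}.a$^*$.

\noindent$a$. Suppose that $H_0$ holds, $\liminf_T\gamma_0>0$ and $\HH\to\infty$. With recentered weights,
\[
P(\hat p_T<\tau)\to\tau\qquad\text{for every }\tau\in(0,1).
\]
The same holds with the original weights under \eqref{balance}.

\noindent$b$. There is a constant $K_0$, depending only on the constants and the sequence $\theta$ in the assumptions, such that $\Delta_T\ge K_0\sqrt{(1+b_T\mathcal V_T)\ln T}$ for all large $T$ implies $\hat p_T\overset p\to0$. This holds for either choice of weights.
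\end{theorem}

\begin{remark}
Suppose that $\gamma_h(t)=c(t/T)$ at some fixed lag, with $c$ Riemann integrable and not almost everywhere constant. Then $\int cW_k\ne0$ for some $k\ge1$. For the Walsh basis with $\HH,\KK\to\infty$, $\Delta_T$ is of order $\sqrt T$ while $\mathcal V_T\le K$. The test is therefore consistent.
\end{remark}

\begin{remark}
Recentering is needed to use all Walsh functions at general $T$. If $T=3\cdot2^{n-1}$ and $k=2^n-1$, then $\sum_tB_k(t)=T/3$. With the original weights, $\Delta_T\ge\gamma_0\sqrt T/3$ under $H_0$. By part ($b$) the true null is then rejected $awp1$.
\end{remark}

\begin{remark}
No test can improve on the order $\sqrt{\ln T}$ in part ($b$). Let $T=2^n$ and $\varrho=\sqrt{\ln T/T}$. For Walsh $B_k$, $1\le k<T$, consider independent $X_t\sim N(0,1+\varrho B_k(t))$. Then $\Delta_T=\sqrt{\ln T}$ when $\KK=T-1$, and $b_T\mathcal V_T\to0$. The likelihood ratios $L_k$ against iid $N(0,1)$ satisfy $EL_k^2=(1-\varrho^2)^{-T/2}\sim\sqrt T$ and $EL_kL_{k'}=(1-\varrho^4)^{-T/4}\to1$ for $k\ne k'$. Their average tends to one in $L_2$. Hence the average power of any test differs from its size by $o(1)$.
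\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $T\to\infty$ through powers of two. Use the Walsh basis with $\HH=\KK=T-1$, either choice of weights, and any $b_T$ satisfying Assumption \ref{a2}.b. In each of the following cases there is a centered array that satisfies $H_0$ with $\gamma_0\ge1$ and has the stated properties, and for which $\hat p_T\overset p\to0$.

\noindent$a$. For any given $p>4$: $\|X_t\|_p\le K$ and $\alpha(n)\le n^{-p/(p-4)}$.

\noindent$b$. $X_1,\dots,X_T$ are iid and $\|X_t\|_4\le K$.

\noindent$c$. $|X_t|\le2$ and $\|X_t-X_t^{(t-i)}\|_4\le K\ln(i+2)/(i+1)$ for all $i\ge0$.
\end{theorem}

Theorems \ref{thm:boot} and \ref{thm:sharp} settle the polynomial mixing case. Fix $p\ge2$ and $a>0$, and consider all covariance stationary arrays with variance bounded away from zero, bounded $p$th moments and $\alpha(n)=O(n^{-a})$. \emph{The recentered test over all lags and all Walsh functions has correct asymptotic size for all of these arrays if and only if $a(p-4)>p$.}

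\section{Conclusion}\label{sec:conc}

The maximum lag and the number of Walsh functions need not be restricted for the bootstrap test to be valid. The exact polynomial condition on moments and strong mixing is the one already needed for a single autocovariance. Under physical dependence a logarithmic gap remains: decay $i^{-1}(\ln i)^{-3-\delta}$ with $\delta>0$ suffices, and $i^{-1}\ln i$ does not. We do not know whether plain summability is enough. Our results are asymptotic, and they do not say which $\HH$, $\KK$ and $b_T$ work best in small samples.

\appendix
\section{Proofs}

We write $x\preceq y$ if $x\le T^{o(1)}y$, with a nonrandom factor that is uniform over lags, weights and intervals. Processes are set to zero outside $\{1,\dots,T\}$. For an interval $I$ and processes $U,V$, let $S_I(U,V)$ be the vector with coordinates
\[
S_{I,j}(U,V)\equiv\sum_{t\in I}w_j(t)z_t(h_j),\qquad z_t(h)\equiv V_tU_{t+h}-E[V_tU_{t+h}].
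\]
We omit $I$ when $I=\{1,\dots,T\}$. Thus $Z=S(X,X)/\sqrt T$.

\subsection{Known inequalities}

Let $U$ and $V$ be measurable for $\mathcal A$ and $\mathcal A'$, and let $\alpha=\alpha(\mathcal A,\mathcal A')$. For scalar $V$ and $1\le r\le q\le\infty$, \citet[Lemma 2.1]{McLeish} gives
\begin{equation}\label{mcl}
\|E[V|\mathcal A]-EV\|_r\le6\alpha^{1/r-1/q}\|V\|_q .
\end{equation}
For vectors of any dimension with $|U|_2\le u$ and $|V|_2\le v$, \citet[Lemma 2.2]{DP} give the first of the bounds
\begin{equation}\label{dp}
|E\langle U,V\rangle-\langle EU,EV\rangle|\le10\alpha uv,\qquad E\big|E[V|\mathcal A]-EV\big|_2\le10\alpha v .
\end{equation}
The second follows by taking for $U$ the unit vector in the direction of $E[V|\mathcal A]-EV$.

Let $M$ be a scalar martingale sum. Let $[M]$ be the sum of its squared increments and $\langle M\rangle$ the sum of their conditional variances. For $2\le r<\infty$ \citep{Burkholder},
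\begin{equation}\label{burk}
K^{-1}\|M\|_r\le\|([M]+\langle M\rangle)^{1/2}\|_r\le K\|M\|_r .
\end{equation}
Also $P(|M|\ge x,\ [M]+\langle M\rangle\le v)\le2e^{-x^2/(2v)}$ \citep[Theorem 2.1]{BT}. Now let $M=(M_j)_{j\le d}$ consist of martingale sums, whose filtrations may differ, and put $Q\equiv\max_j([M_j]+\langle M_j\rangle)^{1/2}$. For $y\ge1$ and $\delta>0$ a union bound gives
\[
P\big(|M|>2y^{1+\delta}\sqrt{\ln2d}\,\|Q\|_{r'}\big)\le2^{-y^{2\delta}}+y^{-r'} .
\]
Integrating with $r(1+\delta)<r'$ yields
\begin{equation}\label{mart}
\|M\|_r\le K\sqrt{\ln2d}\,\|Q\|_{r'},\qquad1\le r<r'<\infty .
\end{equation}
In particular, a vector martingale with increments $D_u$ satisfies $E|M|\le K\sqrt{\ln2d}\,(\sum_uE|D_u|^2)^{1/2}$.

We use the smooth maximum of \citet[Appendix A]{CCK13}. Put $F(z)\equiv\beta^{-1}\ln\sum_j2\cosh(\beta z_j)$ with $\beta=(\ln2d)(\ln T)^2$. Let $f(z)\equiv\chi(\{F(z+\mu)-x\}(\ln T)^2)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The absolute values of all second and third partial derivatives of $f$ sum to at most a power of $\ln T$, uniformly in $z,x,\mu$. Since $0\le F(z)-|z|\le(\ln T)^{-2}$,
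\begin{equation}\label{smooth}
\dd(\zeta,\zeta')\le2/\ln T+\sup_{x,\mu}|Ef(\zeta)-Ef(\zeta')| .
\end{equation}
For centered Gaussian vectors with covariances $\Sigma$ and $\Sigma'$, Gaussian interpolation shows that the supremum is $\preceq|\Sigma-\Sigma'|$. Note also that $|\zeta-\zeta'|=o_p(1/\ln T)$ implies $\dd(\zeta,\zeta')\to0$.

\begin{lemma}\label{lem:anti}
If $\liminf_T\max_jEG_j^2>0$, $\dd(\zeta,G)\to0$ and $|\mu|_2\to0$, then
\[
\sup_x|P(|\zeta+\mu|\le x)-P(|G|\le x)|\to0 .
\]
\end{lemma}

\begin{proof}
We first show that every centered Gaussian vector in $\mathbb R^d$ satisfies
\begin{equation}\label{anti}
P(x<|G|\le x+\delta)\le8\delta(\ln2d)/x,\qquad x,\delta>0 .
\end{equation}
By Nazarov's inequality \citep{CCK17}, the maximum of $n$ centered jointly Gaussian variables with standard deviations at least $\sigma$ lies in an interval of length $\delta$ with probability at most $(\delta/\sigma)(\sqrt{2\ln n}+2)$. Put $R=\sqrt{2\ln2d}>1$. The coordinates with standard deviation at least $x/R$ therefore contribute at most $(\delta/x)R(R+2)$. Each other coordinate contributes at most $2(\delta/x)Re^{-R^2/2}=\delta R/(xd)$. This proves \eqref{anti}.

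Let $\nu=|\mu|_2<1$. Order the coordinates so that $|\mu_j|\le\nu/\sqrt j$. The events $\{|G+\mu|\le x\}$ and $\{|G|\le x\}$ can differ only if, for some $i\ge0$, $\max_{2^i\le j<2^{i+1}}|G_j|$ is within $\nu2^{-i/2}$ of $x$. For $x>2\sqrt\nu$, \eqref{anti} bounds the probability of this by $K\sqrt\nu\sum_i(i+1)2^{-i/2}$. For $x\le2\sqrt\nu$ both events have probability $O(\sqrt\nu)$, because one variance is bounded below. Hence the shift $\mu$ is negligible for $G$.

Likewise, splitting at $x=\sqrt\varepsilon$ gives $\sup_xP(x<|G|\le x+\varepsilon/\ln T)\le K\sqrt\varepsilon$ for $\varepsilon\le1$. The definition of $\dd$ now gives the claim.
\end{proof}

\subsection{Maximal inequalities}

\begin{proof}[Proof of Lemma \ref{lem:HJ}]
Let $\osc_j[u,v]$ be the largest absolute sum of $\zeta_{i,j}$ over a subinterval of $[u,v]$, and zero if $u>v$. Put $J(x)\equiv\{j:\osc_j[1,R]>x\}$ and $\Omega\equiv\{\max_i|\zeta_i|\le\lambda\}$. Fix $x\ge\lambda$ and define
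\[
J_u\equiv\{j:\osc_j[1,u-1]\le x<\osc_j[1,u]\},\qquad J_u'\equiv\{j:\osc_j[u+2,R]>x\}.
\]
The sets $J_u$ partition $J(x)$, and $J_u'\subset J(x)$. On $\Omega$, any $j\in J_u\setminus J_u'$ has $\osc_j[1,R]\le x+2\lambda+x\le4x$. Hence $J(4x)\subset\bigcup_{u<R}(J_u\cap J_u')$ on $\Omega$.

Fix $v>0$. Let $U_u\in\{0,1\}^d$ be the indicator vector of $J_u$ if $\#(J_1\cup\dots\cup J_u)\le v$, and zero otherwise. Let $V_u$ be the indicator vector of $J'_u$ if $\#J_u'\le v$, and zero otherwise. Both have Euclidean norm at most $\sqrt v$. The first depends only on $(\zeta_i)_{i\le u}$ and the second only on $(\zeta_i)_{i\ge u+2}$. Moreover $EV_{u,j}\le\pi$ and $\sum_{u,j}U_{u,j}\le v$. By \eqref{dp},
\begin{equation}\label{count}
E\big[\#J(4x);\ \Omega,\ \#J(x)\le v\big]\le\sum_{u<R}E\langle U_u,V_u\rangle\le v\{\pi+10(R-1)\alpha\}.
\end{equation}

Put $v_i=d^{1-i/N}$. Suppose that $J(4^N\lambda)$ is nonempty, so that $\#J(4^N\lambda)\ge v_N$. Take the least $i\in\{0,\dots,N-1\}$ with $\#J(4^{i+1}\lambda)\ge v_{i+1}$. Then $\#J(4^i\lambda)\le v_i$. For each $i$, \eqref{count} and Markov's inequality show that these two events and $\Omega$ occur together with probability at most $d^{1/N}\{\pi+10(R-1)\alpha\}$. Summing over $i$ completes the proof.
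\end{proof}

\begin{lemma}\label{lem:mixmax}
Let $(U_t,V_t)$ be centered, with $\|U_t\|_q,\|V_t\|_q\le1$ and strong mixing coefficients at most $An^{-a}$. Here $A\ge1$, $4<q<\infty$ and $a(q-4)>q$. Let $2<r<r_0\equiv q(1+a)/(q+2a)$. For every interval $I$ of length $n\le T$,
\[
\max_j\|S_{I,j}(U,V)\|_2\le KA\sqrt n,\qquad\|S_I(U,V)\|_r\le L_TA(T/n)^{1/q}\sqrt n,
\]
where $1\le L_T=T^{o(1)}$ depends only on $T,q,a,r,\kappa$.
\end{lemma}

\begin{proof}
The condition $a(q-4)>q$ gives $2<r_0<q/2$ and $\rho\equiv a(1/r_0-2/q)>1/2$. Let $E_t$ denote conditional expectation given $(U_s,V_s)_{s\ge t}$, so that $E_{T+1}=E$. Put $P_t\equiv E_t-E_{t+1}$. Martingales thus run from right to left.

\emph{Step 1: a single coordinate.} Define $v$ by $1/v=1/r_0-1/q$. For $i\ge0$, uniformly in $h$,
\begin{equation}\label{mixingale}
\|E_{t+i}V_t\|_v\le KA(i+1)^{-\rho},\qquad\|E_{t+i}z_t(h)\|_{r_0}\le KA(i+1)^{-\rho}.
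\end{equation}
The first bound is \eqref{mcl}, and so is the second when $h\le i/2$. When $h>i/2$, put $i'=\lceil i/2\rceil$. Then $E_{t+i'}z_t(h)$ is the centered version of $U_{t+h}E_{t+i'}V_t$, and H\"older's inequality reduces the second bound to the first.

Following the weighting idea of \citet{McLeish}, fix $0<\delta<2\rho-1$ and put
\[
\Gamma_t(\xi)^2\equiv\sum_{i\ge0}(i+1)^{1+\delta}\{(P_{t+i}\xi)^2+E_{t+i+1}(P_{t+i}\xi)^2\}.
\]
Applying \eqref{burk} and \eqref{mixingale} on each range $2^l\le i+1<2^{l+1}$ gives $\|\Gamma_t(V_t)\|_v+\|\Gamma_t(z_t(h))\|_{r_0}\le KA$. By Cauchy--Schwarz,
\[
(P_uS_{I,j})^2\le K\sum_{t\in I,\,t\le u}(u-t+1)^{1+\delta}(P_uz_t(h_j))^2 .
\]
So $[S_{I,j}]+\langle S_{I,j}\rangle\le K\sum_{t\in I}\Gamma_t(z_t(h_j))^2$, and $\|S_{I,j}\|_{r_0}\le KA\sqrt n$ by \eqref{burk}. This proves the first claim. Every subinterval of $I$ is a disjoint union of dyadic intervals, with at most two of each length. Since $r_0>2$,
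\begin{equation}\label{osc}
\big\|\max_{I'\subset I}|S_{I',j}|\big\|_{r_0}\le KA\sum_{2^l\le n}(n2^{-l})^{1/r_0}2^{l/2}\le KA\sqrt n .
\end{equation}

Now fix $y\ge1$, and put $\lambda\equiv yA(T/n)^{1/q}\sqrt n$ and $g\equiv\lceil\lambda^{q/(q+2a)}\rceil$. Direct computation gives
\begin{equation}\label{exps}
g^{-1-a}+g^{q/2-1}\lambda^{-q/2}+g^{-a(1-2/q)}\lambda^{-1}\le K\lambda^{-r_0},\qquad A(T/n)^{1/q}n\lambda^{-r_0}\le y^{-r_0}.
\end{equation}

\emph{Step 2: coordinates with $h_j\le g$.} Cut $I$ into $R$ consecutive pieces $C$ of length $2g$, the last possibly shorter. We apply Lemma \ref{lem:HJ} to the vectors $\zeta_C\equiv(S_{C,j})_{h_j\le g}$. We have $(R-1)\alpha\le Ang^{-1-a}$, and $\pi\le Ky^{-r_0}$ by \eqref{osc}. Let $C^+$ be $C$ extended by $g$ points to the right. H\"older's inequality gives
\[
|\zeta_C|\le2(\#C)^{1-2/q}\Big(\sum_{t\in C}|V_t|^q\Big)^{1/q}\Big(\sum_{t\in C^+}|U_t|^q\Big)^{1/q}+2\#C .
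\]
Hence $\sum_CE|\zeta_C|^{q/2}\le Kng^{q/2-1}$. By Markov's inequality and \eqref{exps},
\[
P\big(\max_{h_j\le g}|S_{I,j}|>4^N\lambda\big)\le KNd^{1/N}y^{-r_0}.
\]

\emph{Step 3: coordinates with $h_j>g$.} Write
\[
V_tU_{t+h}=\sum_{i<g}(P_{t+i}V_t)U_{t+h}+(E_{t+g}V_t)U_{t+h}.
\]
Multiply by $w_j(t)$ and sum over $t\in I$. The first term gives a martingale $M_j$ indexed by $u=t+i$, because $t+h>u$. By Cauchy--Schwarz as in Step 1, and then H\"older,
\[
Q^2\le K\max_h\sum_{t\in I}U_{t+h}^2\Gamma_t(V_t)^2\le Kn^{1-2/r_0}\Big(\sum_{t\le T}|U_t|^q\Big)^{2/q}\Big(\sum_{t\in I}\Gamma_t(V_t)^v\Big)^{2/v}.
\]
Thus $\|Q\|_{r_0}\le KA(T/n)^{1/q}\sqrt n$. Fix $r'\in(r,r_0)$. By \eqref{mart}, $P(|M|>\lambda)\le K(\ln2d)^{r'/2}y^{-r'}$.

With $q'=q/(q-1)$, the second term contributes at most
\[
2\Big(\sum_{t\le T}|U_t|^q\Big)^{1/q}\Big(\sum_{t\in I}|E_{t+g}V_t|^{q'}\Big)^{1/q'}
\]
for all $j$ at once. By \eqref{mcl} this has mean at most $KA(T/n)^{1/q}ng^{-a(1-2/q)}$. Since $EM_j=0$, the centering constants in $S_{I,j}$ obey the same bound. By \eqref{exps} these two contributions together exceed $\lambda$ with probability at most $Ky^{-r_0}$.

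Taking $N$ large, we obtain for each $\varepsilon>0$ a constant $K_\varepsilon$ such that $P(|S_I|>K_\varepsilon\lambda)\le K_\varepsilon T^\varepsilon y^{-r'}$ for all $y\ge1$. Integration over $y$ gives the second claim with a factor $K'_\varepsilon T^\varepsilon$. Let $L_T$ be the larger of $1$ and the infimum of these factors.
\end{proof}

For a causal function $U_t$ of the innovations $\epsilon_t$, put
\[
\vartheta(U)\equiv\max_t\|U_t\|_4+\sum_{i\ge0}\max_t\|U_t-U_t^{(t-i)}\|_4 .
\]

\begin{lemma}\label{lem:physmax}
We have $\max_j\|S_j(U,V)\|_2\le K\sqrt T\vartheta(U)\vartheta(V)$ and $E|S(U,V)|\le K\sqrt{T\ln2d}\,\vartheta(U)\vartheta(V)$.
\end{lemma}

\begin{proof}
Let $\mathcal F_u\equiv\sigma(\epsilon_s:s\le u)$. Then $S_j=\sum_{u\le T}D_{u,j}$ with martingale differences $D_{u,j}=E[S_j-S_j^{(u)}|\mathcal F_u]$. Define
\[
a_{u,t}\equiv E[(U_t-U_t^{(u)})^2|\mathcal F_u]^{1/2},\quad\bar a_{u,t}\equiv a_{u,t}+E[a_{u,t}^4|\mathcal F_{u-1}]^{1/4},\quad U_t^*\equiv\sup_uE[U_t^2|\mathcal F_u]^{1/2},
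\]
and define $\bar b_{u,t}$ and $V_t^*$ from $V$ in the same way. We use the identity
\[
VU-V'U'=(V-V')U'+V'(U-U')+(V-V')(U-U')
\]
and the fact that $E[(U_t^{(u)})^2|\mathcal F_u]=E[U_t^2|\mathcal F_{u-1}]$. By the conditional Cauchy--Schwarz and Minkowski inequalities, both $|D_{u,j}|$ and $E[D_{u,j}^2|\mathcal F_{u-1}]^{1/2}$ are at most
\[
2\sum_t\bar b_{u,t}U^*_{t+h_j}+2\sum_t\bar a_{u,t+h_j}V_t^*+2\Big(\sum_t\bar a_{u,t}\Big)\Big(\sum_t\bar b_{u,t}\Big).
\]

Put $\mathsf A\equiv\sum_{i\ge0}(\sum_t\bar a_{t-i,t}^4)^{1/4}$ and $\mathsf U\equiv(\sum_tU_t^{*4})^{1/4}$, and define $\mathsf B,\mathsf V$ likewise. The $\ell_2$ norm in $u$ of the first sum is at most
\[
\sum_{i\ge0}\Big(\sum_t\bar b_{t-i,t}^2U_{t+h_j}^{*2}\Big)^{1/2}\le\mathsf B\mathsf U,
\]
whatever the lag. For the second sum we get $\mathsf A\mathsf V$. The $\ell_4$ norm in $u$ of $\sum_t\bar a_{u,t}$ is at most $\mathsf A$, so for the product we get $\mathsf A\mathsf B$. Hence $Q\le K(\mathsf A+\mathsf U)(\mathsf B+\mathsf V)$.

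Jensen's and Doob's inequalities give $\|\mathsf A+\mathsf U\|_4\le KT^{1/4}\vartheta(U)$, and similarly for $V$. So $\|Q\|_2\le K\sqrt T\vartheta(U)\vartheta(V)$. Now apply \eqref{burk} and \eqref{mart}.
\end{proof}

\subsection{Reduction to a bounded process}

Call a centered array $Y$ \emph{tame} if $|Y_t|\preceq1$ and its strong mixing coefficients are $\preceq n^{-a_0}$ for a fixed $a_0\in(1,3/2)$.

\begin{lemma}\label{lem:reduce}
Under Assumption \ref{a1}.b and either \ref{a1}.a or \ref{a1}.a$^*$, there are a tame $Y$ and numbers $\varepsilon_T=o((\ln T)^{-2})$, neither depending on the lags or weights, such that $\max_t\|X_t-Y_t\|_4\le\varepsilon_T$ and
\[
\max_j\|S_j(X,X)-S_j(Y,Y)\|_2\le\varepsilon_T\sqrt T,\qquad E|S(X,X)-S(Y,Y)|\le\varepsilon_T\sqrt{T\ln T}.
\]
\end{lemma}

\begin{proof}
Let $X_t^\Lambda$ be $X_t$ clipped to $[-\Lambda,\Lambda]$ and then centered. For $q<p$ we have $\|X_t-X_t^\Lambda\|_q\le K\Lambda^{1-p/q}$. We use the identity
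\[
S(X,X)-S(Y,Y)=S(X-Y,X)+S(Y,X-Y).
\]
Under mixing, choose $q\in(4,p)$ with $a(q-4)>q$. Take $Y=X^\Lambda$ with $\Lambda^{p/q-1}=L_T(\ln T)^3$, and apply Lemma \ref{lem:mixmax} after rescaling.

Under physical dependence, put $\Theta(n)\equiv\sum_{i\ge n}\theta(i)=o((\ln n)^{-2})$. There are integers $m=T^{o(1)}$ with $m\ge(\ln T)^3$ and $\Theta(m)=o((\ln T)^{-2})$: it suffices that $\ln m/\ln T\to0$ slowly enough. Take $\Lambda^{p/4-1}=m^2$ and
\[
Y_t\equiv E[X_t^\Lambda\,|\,\epsilon_t,\dots,\epsilon_{t-m^4}].
\]
This process is $m^4$-dependent, hence tame. Its physical dependence coefficients are at most $\theta(i)$. Since $i\theta(i)\le K$, \eqref{burk} gives
\[
\|X_t-Y_t\|_4\le Km^{-2}+K\Big(\sum_{i>m^4}\theta(i)^2\Big)^{1/2}\le Km^{-2}.
\]
Therefore $\vartheta(X-Y)\le Km^{-1}+2\Theta(m)=o((\ln T)^{-2})$, and Lemma \ref{lem:physmax} applies.
\end{proof}

\subsection{Martingale approximation}

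In this subsection $Y$ is tame, $S_I\equiv S_I(Y,Y)$, and $E_t$ conditions on $(Y_s)_{s\ge t}$. For an interval $I$ put $E_I\equiv E_{1+\max I}$.

\begin{lemma}\label{lem:cond}
There is $c>0$ such that $\|S_I\|_2\preceq n^{1/2}$ and $\|E_IS_I\|_2\preceq n^{1/2-c}$ for all intervals $I$ of length $n$.
\end{lemma}

\begin{proof}
Fix $r\in(2,1+a_0)$. Lemma \ref{lem:mixmax} applies with this $r$ for every sufficiently large $q$, since $r_0\to1+a_0$ as $q\to\infty$. Hence $\|E_IS_I\|_r\le\|S_I\|_r\preceq n^{1/2}$.

Let $i\ge1$ and $i'=\lceil i/2\rceil$. For all $h>i/2$ at once,
\[
|E_{t+i}z_t(h)|\preceq E_{t+i}|E_{t+i'}Y_t|+E|E_{t+i'}Y_t|,
\]
and the right side has mean $\preceq i^{-a_0}$ by \eqref{mcl}. The vector $(z_t(h))_{h\le i/2}$ has Euclidean norm $\preceq\sqrt i$. So \eqref{dp} gives $E\max_{h\le i/2}|E_{t+i}z_t(h)|\preceq i^{1/2-a_0}$. Summing over $t\in I$ with $i=1+\max I-t$, we get $\|E_IS_I\|_1\preceq n^{3/2-a_0}$. Since $3/2-a_0<1/2$, interpolation between $L_1$ and $L_r$ proves the claim.
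\end{proof}

\begin{lemma}\label{lem:lln}
Let $e\le4$. For any polynomially large family of bounded weights $w$ and integers $0\le h_1\le\dots\le h_e$,
\[
E\max\Big|\sum_tw(t)\Big\{\prod_{l\le e}Y_{t+h_l}-E\prod_{l\le e}Y_{t+h_l}\Big\}\Big|\preceq T^{9/10}.
\]
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. By shifting the weights we may assume $h_1=0$. Put $N=\lceil T^{1/10}\rceil$, $n_i=N^{2^{i-1}}$ and $h_{e+1}=\infty$. Split the family according to the first $i$ with $h_{i+1}-h_i\ge n_i$. Let $\Pi_t$ be the product of the first $i$ factors and $\Pi_t'$ the product of the others. With $n=h_i+n_i\le2N^8$,
\[
\Pi_t\Pi_t'=(\Pi_t-E_{t+n}\Pi_t)\Pi_t'+(E_{t+n}\Pi_t-E\Pi_t)\Pi_t'+(E\Pi_t)\Pi_t' .
\]
Along each residue class of $t$ modulo $n$, the first terms are martingale differences of size $\preceq1$. Apply \eqref{mart} to all these martingales, each multiplied by its $n$. The first terms then contribute $\preceq\sqrt{N^8T}\preceq T^{9/10}$.

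There are at most $n_1\cdots n_{i-1}=n_i/N$ possible vectors $(h_1,\dots,h_i)$. For each of them $E|E_{t+n}\Pi_t-E\Pi_t|\preceq1/n_i$ by \eqref{mcl}. So the second terms and their means contribute $\preceq T/N$. After centering, the third terms are covered by the induction hypothesis.
\end{proof}

Let $n_0$ be the least power of two above $T^{\iota/100}$. For Theorems \ref{thm:mix} and \ref{thm:phys} take $\iota=1/2$. Let $\mathcal C_n$ be the partition of $\{1,\dots,T\}$ by the intervals $((u-1)n,un]$. We call the members of $\mathcal C_{n_0}$ \emph{cells}. For a cell $C$ put $D_C\equiv S_C-E_CS_C$. These vectors are martingale differences with $|D_C|\preceq n_0$.

\begin{lemma}\label{lem:approx}
With $c$ as in Lemma \ref{lem:cond},
\begin{equation}\label{approx}
E\Big|S-\sum_CD_C\Big|+\max_j\Big\|S_j-\sum_CD_{C,j}\Big\|_2\preceq\sqrt T\,n_0^{-c}.
\end{equation}
For every nonrandom set $\mathcal A$ of cells,
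\begin{equation}\label{qv}
E\Big|\sum_{C\in\mathcal A}(D_CD_C^\top-ED_CD_C^\top)\Big|\preceq n_0T^{9/10}+n_0^{1-c}\,\#\mathcal A .
\end{equation}
\end{lemma}

\begin{proof}
We use a dyadic decomposition in the manner of \citet{PU}. Put $R_n\equiv\sum_{C\in\mathcal C_n}E_CS_C$. Then $S-\sum_CD_C=R_{n_0}$, and $R_n=0$ for $n\ge T$. Let $C'$ be the leftmost member of $\mathcal C_n$ inside $C\in\mathcal C_{2n}$. Then
\[
R_n-R_{2n}=\sum_{C\in\mathcal C_{2n}}(E_{C'}S_{C'}-E_CS_{C'}).
\]
This is a martingale sum with $O(T/n)$ increments, each of $L_2$ norm $\preceq n^{1/2-c}$. By \eqref{mart} and orthogonality, both norms in \eqref{approx} are $\preceq\sqrt Tn^{-c}$ for $R_n-R_{2n}$. Summing over $n=n_0,2n_0,\dots$ proves \eqref{approx}.

Lemma \ref{lem:cond} gives $E|D_CD_C^\top-S_CS_C^\top|\preceq n_0^{1-c}$. Expand $\sum_{C\in\mathcal A}S_{C,j}S_{C,j'}$ into terms $z_t(h_j)z_{t'}(h_{j'})$, and group them by $t'-t$. There are fewer than $2n_0$ groups. Apart from a constant, each group consists of weighted sums of products of two or four values of $Y$, with weights $\preceq1$. Lemma \ref{lem:lln} now gives \eqref{qv}.
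\end{proof}

\subsection{Proof of Theorems \ref{thm:mix} and \ref{thm:phys}}

The variance bound is contained in Lemmas \ref{lem:mixmax} and \ref{lem:physmax}. Take $Y$ from Lemma \ref{lem:reduce} and put $Z^D\equiv T^{-1/2}\sum_CD_C$. That lemma and \eqref{approx} give
\[
|Z-Z^D|=o_p(1/\ln T),\qquad\max_j\|Z_j-Z_j^D\|_2=o((\ln T)^{-2}).
\]
Let $(G,G^D)$ be centered and jointly Gaussian with the covariance of $(Z,Z^D)$. Then $E|G-G^D|=o((\ln T)^{-3/2})$. So $\dd(Z,Z^D)$ and $\dd(G,G^D)$ tend to zero, and it remains to compare $Z^D$ with $G^D$.

Collect the cells into $N=\lceil T^{1/20}\rceil$ groups of $O(T/(Nn_0))$ consecutive cells, numbered from right to left. Let $\zeta_l$ be the part of $Z^D$ that comes from group $l$. Let $E^{(l)}$ condition on the values of $Y$ to the right of that group. Take centered Gaussian vectors $\eta_l$ with the covariances of $\zeta_l$, independent of each other and of the data. Then $\sum_l\eta_l$ has the law of $G^D$. By \eqref{mart} and the Gaussian maximal inequality,
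\[
E|\zeta_l|^3+E|\eta_l|^3\preceq(n_0/N)^{3/2}.
\]

Take $f$ as in \eqref{smooth}. We replace $\zeta_l$ by $\eta_l$ one at a time, expanding $f$ to second order around $\sum_{i<l}\zeta_i+\sum_{i>l}\eta_i$. The first order terms have mean zero. For the second order terms, $E^{(l)}\zeta_l\zeta_l^\top=T^{-1}E^{(l)}\sum D_CD_C^\top$, where the sum runs over group $l$. Hence, by \eqref{qv},
\begin{align*}
|Ef(Z^D)-Ef(G^D)|&\preceq\sum_lE\big|E^{(l)}\zeta_l\zeta_l^\top-E\zeta_l\zeta_l^\top\big|+N(n_0/N)^{3/2}\\
&\preceq Nn_0T^{-1/10}+n_0^{-c}+n_0^{3/2}N^{-1/2}.
\end{align*}
Each term is bounded by a negative power of $T$. So $\dd(Z,G)\to0$ by \eqref{smooth}. The statement on distribution functions follows from Lemma \ref{lem:anti} with $\mu=0$.\qed

\subsection{Proof of Theorem \ref{thm:boot}}

Let $Z^\varphi$ be $Z$ with $w_j(t)$ replaced by $\varphi_tw_j(t)$. Conditional laws are taken given all variables other than the multipliers.

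\begin{lemma}\label{lem:boot}
The $\dd$-distance between the conditional law of $Z^\varphi$ and the law of $G$ tends to zero in probability.
\end{lemma}

\begin{proof}
We have $\max_t|\varphi_t|\le2\sqrt{\ln T}$ $awp1$. On that event condition on $\varphi$, and apply Lemma \ref{lem:reduce} and \eqref{approx} to the weights $\varphi_tw_j(t)/(2\sqrt{\ln T})$. This gives
\[
\Big|Z^\varphi-\frac1{\sqrt T}\sum_s\xi_sM_s\Big|=o_p(1/\ln T),\qquad M_s\equiv\sum_CD_{C,s},\quad D_{C,s}\equiv S_{C\cap\mathfrak B_s}-E_CS_{C\cap\mathfrak B_s}.
\]
By Markov's inequality the error is also negligible conditionally, in probability. The main term is conditionally Gaussian with covariance $\hat\Sigma\equiv T^{-1}\sum_sM_sM_s^\top$.

Let $M_{s,C}$ be the part of $M_s$ that comes from cells to the right of $C$. Then
\[
T\hat\Sigma=\sum_{C,s}D_{C,s}D_{C,s}^\top+\Xi+\Xi^\top,\qquad\Xi\equiv\sum_C\sum_sD_{C,s}M_{s,C}^\top .
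\]
At most $T/b_T$ cells meet two blocks, and none meets three. So the first sum differs from $\sum_CD_CD_C^\top$ by $\preceq n_0^2T/b_T$. By \eqref{mart}, $\|M_{s,C}\|_2\preceq\sqrt{b_Tn_0}$. Since $\Xi$ is a martingale sum over $C$, a second use of \eqref{mart} gives
\[
E|\Xi|\preceq\{(T/n_0)\,n_0^2\,b_Tn_0\}^{1/2}=n_0\sqrt{Tb_T}.
\]
Together with \eqref{qv},
\[
E|\hat\Sigma-\Cov(G^D)|\preceq n_0^2/b_T+n_0\sqrt{b_T/T}+n_0T^{-1/10}+n_0^{-c}.
\]
Each term is bounded by a negative power of $T$. The Gaussian comparison stated after \eqref{smooth} and $\dd(G,G^D)\to0$ finish the proof.
\end{proof}

From now on $j=(h,k)$. Under mixing, \eqref{mcl} gives $|\gamma_h(t)|\le K(h+1)^{-a(1-2/p)}$. Under physical dependence, $|\gamma_h(t)|\le\sum_i\theta(i)\theta(i+h)\le K\theta(h)$. In both cases
\begin{equation}\label{gam}
\sum_h\max_t|\gamma_h(t)|\le K,\qquad h|\gamma_h(t)|\le K,\qquad\bar X=O_p(T^{-1/2}).
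\end{equation}

\begin{lemma}\label{lem:nondeg}
Under the conditions of Theorem \ref{thm:boot}.a, $\liminf_T\max_jEZ_j^2>0$.
\end{lemma}

\begin{proof}
Take $k=1$ and $h=\min(\HH,\lfloor\sqrt T\rfloor)\to\infty$. Write $z_t\equiv X_tX_{t+h}-\gamma_h$ and $c(t,r)\equiv Ez_tz_{t+r}$. Fix $r\ge0$. Then $T^{-1}\sum_tw_{h,1}(t)w_{h,1}(t+r)\to1$ for either choice of weights. Also
\[
c(t,r)-\gamma_r^2=\Cov(X_tX_{t+r},X_{t+h}X_{t+h+r})-\gamma_h^2\to0
\]
uniformly in $t$, because the covariance is bounded by $K\alpha(h-r)^{1-4/p}$ or by $K\Theta(h-r)$. It therefore suffices to prove
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_T\sum_{r>R}\max_t|c(t,r)|=0,
\end{equation}
since then $EZ_{(h,1)}^2\ge\gamma_0^2-o(1)$.

Under mixing, $|c(t,r)|\le K\alpha(\lceil r/2\rceil)^{1-4/p}$, which is summable in $r$. To see this when $h\le r/2$, separate $z_t$ from $z_{t+r}$. When $h>r/2$, separate the centered variable $X_t$ from $X_{t+h}z_{t+r}$. In both cases use \eqref{mcl} and H\"older's inequality.

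Under physical dependence, put $\omega_i\equiv\max_t\|E[z_t|\mathcal F_{t+h-i}]-E[z_t|\mathcal F_{t+h-i-1}]\|_2$. For $i<h$ we have $\omega_i\le K\theta(i)$. For $i\ge h$ we may first replace $X_{t+h}$ by $E[X_{t+h}|\mathcal F_t]$, whose $L_4$ norm is at most $\Theta(h)$. This gives $\omega_i\le K\theta(i)+\theta(i-h)\Theta(h)$. By orthogonality $|c(t,r)|\le\sum_i\omega_i\omega_{i+r}$. So the sum in \eqref{tail} is at most $K\{\Theta(R)+\Theta(h)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
\emph{The statistic.} Put $\mu_{h,k}\equiv T^{-1/2}\sum_tw_{h,k}(t)\gamma_h(t)$. By Lemma \ref{lem:reduce} and by Lemma \ref{lem:lln} with $e=1$,
\[
\max_{h,k}\Big|\sum_tw_{h,k}(t)(X_t+X_{t+h})\Big|=o_p(T/(\ln T)^2).
\]
In view of \eqref{gam}, subtracting $\bar X$ from the data is negligible:
\begin{equation}\label{stat}
\MM=|Z+\mu|+o_p(1/\ln T).
\end{equation}
The same argument with weights equal to one, combined with Theorem \ref{thm:mix} or \ref{thm:phys}, gives $\max_h|\hat\gamma_h-\bar\gamma_h|=O_p(\sqrt{\ln T/T})$.

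\emph{The bootstrap statistic.} We have $\hat X_t\hat X_{t+h}-\hat\gamma_h=X_tX_{t+h}-\gamma_h(t)+e_t(h)$, where
\[
e_t(h)\equiv\gamma_h(t)-\hat\gamma_h-\bar X(X_t+X_{t+h})+\bar X^2 .
\]
So $\MM^*=|Z^\varphi+\mathcal E|$ with $\mathcal E$ conditionally centered Gaussian. By Cauchy--Schwarz within blocks, its conditional variances are at most
\begin{equation}\label{evar}
4b_T\max_h\frac1T\sum_{t\le T-h}e_t(h)^2 .
\end{equation}
This is at most $Kb_T\mathcal V_T+O_p(T^{-\iota}\ln T)$.

\emph{Part a.} Under $H_0$ we have $\gamma_h(t)-\bar\gamma_h=h\gamma_h/T$, so $\mathcal V_T=O(T^{-2})$ by \eqref{gam}. Hence $|\mathcal E|=o_p(1/\ln T)$. With recentered weights, $\mu=0$. With the original weights,
\[
\mu_{h,k}=\mu'_{h,k}+O(T^{-1/2}),\qquad\mu'_{h,k}\equiv\gamma_hT^{-1/2}\sum_{t\le T}B_k(t),
\]
uniformly in $(h,k)$, and $|\mu'|_2^2\le K\beta_T/T\to0$.

Let $F_T$ be the distribution function of $|G|$. By Lemma \ref{lem:nondeg} it is continuous for large $T$, and Lemma \ref{lem:anti} applies. From \eqref{stat}, Theorems \ref{thm:mix} and \ref{thm:phys}, and Lemma \ref{lem:boot},
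\[
\sup_x|P(\MM\le x)-F_T(x)|\to0,\qquad\sup_x|P(\MM^*\le x\,|\,X_1,\dots,X_T)-F_T(x)|\overset p\to0 .
\]
Since the number of draws diverges, $\hat p_T=1-F_T(\MM)+o_p(1)$. This converges in law to the uniform distribution.

\emph{Part b.} Since $\max_jEG_j^2\le K$, both $|Z|$ and $|Z^\varphi|$ are at most $K\sqrt{\ln T}$ $awp1$. By \eqref{stat} and \eqref{evar},
\[
\MM\ge\Delta_T-K\sqrt{\ln T},\qquad\MM^*\le K\sqrt{(1+b_T\mathcal V_T)\ln T}\qquad awp1 .
\]
For $K_0$ large enough, $E\hat p_T=P(\MM^*\ge\MM)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\emph{Parts a and b.} Rare long excursions are a standard source of counterexamples under strong mixing; see \citet{DMR}. Here we plant about $\frac14\log_2T$ bursts of volatility. One Walsh function adds all of them with the same sign, whereas the multipliers shrink their total by the factor $E|\xi_s|=\sqrt{2/\pi}$.

Let $p\ge4$, where $p=4$ gives part ($b$). Put $\nu\equiv\frac14\log_2T$. Let $\ell$ be the largest power of two not exceeding $(T/\nu)^{(p-4)/(2p-4)}$, and set
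\[
\pi\equiv\nu\ell/T,\qquad v\equiv50\sqrt{T/\nu}/\ell\to\infty .
\]
Cut $\{1,\dots,T\}$ into $T/\ell$ runs of length $\ell$, and mark each run independently with probability $\pi$. Let $m_t$ be the indicator that $t$ lies in a marked run. With iid symmetric signs $\epsilon_t$, independent of the marks, define
\[
X_t\equiv\epsilon_t\sqrt{1+vm_t}.
\]
This is white noise with variance $1+\pi v$. The choice of $\ell$ gives $\pi v^{p/2}\le K$, so $\|X_t\|_p\le K$. If $p=4$, then $\ell=1$ and the $X_t$ are iid. Let $p>4$. For $n\ge\ell$ we have $\alpha(n)=0$. For $n<\ell$, past and future are independent given a single mark, so $\alpha(n)\le\pi\le\ell^{-p/(p-4)}\le n^{-p/(p-4)}$.

The number $n_*$ of marked runs satisfies $n_*/\nu\overset p\to1$. The following hold $awp1$.
\begin{itemize}
\item[(i)] No block $\mathfrak B_s$ meets two marked runs. The expected number of offending pairs is $O(\nu^2(b_T+\ell)/T)$.
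\item[(ii)] The positive differences between indices of marked runs are all distinct. The expected number of coincidences is $O(\nu^4\ell/T)$.
\item[(iii)] $\max_t|\varphi_t|\le2\sqrt{\ln T}$.
\end{itemize}
Also $\bar X=O_p(T^{-1/2})$ and $\sum_tX_t^2=O_p(T)$. So subtracting $\bar X$ changes $\MM$ and the numbers $\sqrt T\hat\gamma_h$ by $O_p(1)$, uniformly in $h$.

Identify the runs with $\mathbb Z_2^r$, where $r=\log_2(T/\ell)\ge2\nu$. Since $n_*<r$ $awp1$, the marked runs lie in a proper subgroup. Hence some $W_k$ with $1\le k<2^r$ equals one on all of them. For this $k$ we have $\sum_tB_k(t)=0$ and $\sum_tB_k(t)X_t^2=n_*\ell v$. Therefore
\begin{equation}\label{lower}
\MM\ge(50+o_p(1))\sqrt\nu .
\end{equation}

Next consider $T^{-1/2}\sum_t\varphi_tw_{h,k}(t)\{X_tX_{t+h}-I(h=0)\}$. We bound three kinds of terms, uniformly in $(h,k)$.

First take the terms with $m_tm_{t+h}=1$ and $h<\ell$. Here $|w_{h,k}|\le1+h/(T-h)=1+o(1)$. By (i), given the marks, $\sum_tm_t|\varphi_t|$ has mean $n_*\ell\sqrt{2/\pi}$ and variance at most $n_*\ell^2$. (In $\sqrt{2/\pi}$, $\pi$ is the usual constant.) These terms contribute at most $(50\sqrt{2/\pi}+o_p(1))\sqrt\nu$, which is below $40\sqrt\nu$ $awp1$.

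Second take the terms with $m_tm_{t+h}=1$ and $h\ge\ell$. By (ii) there are at most $2\ell$ of them for each $h$. By (iii) they contribute $O(\ell v\sqrt{\ln T/T})=O(1)$.

Third take the terms with $m_tm_{t+h}=0$. They vanish for $h=0$. For each $h\ge1$ the products $\epsilon_t\epsilon_{t+h}$ are iid symmetric signs. Before normalization by $T^{-1/2}$, their squared coefficients sum to at most $4\{\sum_t\varphi_t^2+2n_*\ell v\max_t\varphi_t^2\}$, which is at most $5T$ $awp1$. Apply Hoeffding's inequality given the marks and multipliers, and take a union bound over at most $T^2$ pairs $(h,k)$. These terms contribute at most $5\sqrt{\ln T}<8.5\sqrt\nu$ $awp1$.

The same three estimates with $\varphi_t$ and $w_{h,k}(t)$ replaced by one give $\max_h|\hat\gamma_h-I(h=0)|=O_p(\sqrt{\ln T/T})$. Now use the bound \eqref{evar} with $e_t(h)=I(h=0)-\hat\gamma_h-\bar X(X_t+X_{t+h})+\bar X^2$. It shows that the remaining part of $\MM^*$ is $o_p(1)$. Thus $\MM^*\le49\sqrt\nu$ $awp1$. By \eqref{lower}, $E\hat p_T=P(\MM^*\ge\MM)\to0$.

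\emph{Part c.} With iid symmetric signs $\epsilon_t$, $t\in\mathbb Z$, put
\[
\zeta\equiv\sin\Big(T^{-1/2}\sum_{u=1-T}^0\epsilon_u\Big),\qquad X_t\equiv\epsilon_t\big\{1+\zeta B_1(t)T^{-1/2}\ln T\big\}^{1/2}.
\]
This is white noise with unit variance, and $|X_t|\le2$. Replacing $\epsilon_{t-i}$ changes $X_t$ by at most $K(\ln T)/T$ if $1\le i<2T$, and not at all if $i\ge2T$. This gives the stated dependence bound.

By the central limit theorem, $|\zeta|\ge(\ln T)^{-1/4}$ $awp1$. Given $\zeta$, the $X_t$ are independent, centered and bounded, with $\Delta_T=|\zeta|\ln T$ and $b_T\mathcal V_T\le T^{-\iota}(\ln T)^2$. Theorem \ref{thm:boot}.b applies to the conditional law along every sequence of values with $|\zeta|\ge(\ln T)^{-1/4}$. Hence $\hat p_T\overset p\to0$.\qed

\begin{thebibliography}{99}\small
\bibitem[Bercu and Touati(2008)]{BT} Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 1848--1869.
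\bibitem[Burkholder(1973)]{Burkholder} Burkholder, D.L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.
\bibitem[Chang, Chen and Wu(2024)]{CCW} Chang, J., Chen, X. and Wu, M. (2024). Central limit theorems for high dimensional dependent data. \emph{Bernoulli} 30, 712--742.
\bibitem[Chernozhukov, Chetverikov and Kato(2013)]{CCK13} Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\bibitem[Chernozhukov, Chetverikov and Kato(2017)]{CCK17} Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.
\bibitem[Dehling and Philipp(1982)]{DP} Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Ann. Probab.} 10, 689--701.
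\bibitem[Doukhan, Massart and Rio(1994)]{DMR} Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 63--82.
\bibitem[Hill and Li(2022)]{HL} Hill, J.B. and Li, T. (2022). A bootstrapped test of covariance stationarity based on orthonormal transformations. arXiv:2210.14086 (revised version).
\bibitem[Hoffmann-J{\o}rgensen(1974)]{HJ} Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 159--186.
\bibitem[Ibragimov(1962)]{Ibragimov} Ibragimov, I.A. (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7, 349--382.
\bibitem[Jin, Wang and Wang(2015)]{JWW} Jin, L., Wang, S. and Wang, H. (2015). A new non-parametric stationarity test of time series in the time domain. \emph{J. R. Stat. Soc. B} 77, 893--922.
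\bibitem[Jirak, Peer and Wu(2026)]{JPW} Jirak, M., Peer, D. and Wu, W.B. (2026). Gaussian approximation for maxima under physical dependence. arXiv:2612.26982.
\bibitem[Kasugai(2026)]{Kasugai} Kasugai, Y. (2026). A square-root bound for the peak sidelobe level of binary sequences. arXiv:2612.28471.
\bibitem[Koike(2023)]{Koike} Koike, Y. (2023). High-dimensional central limit theorems for homogeneous sums. \emph{J. Theoret. Probab.} 36, 1--45.
\bibitem[McLeish(1975)]{McLeish} McLeish, D.L. (1975). A maximal inequality and dependent strong laws. \emph{Ann. Probab.} 3, 829--839.
\bibitem[Peligrad and Utev(2005)]{PU} Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.} 33, 798--815.
\bibitem[Shao(2011)]{Shao} Shao, X. (2011). A bootstrap-assisted spectral test of white noise under unknown dependence. \emph{J. Econometrics} 162, 213--224.
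\bibitem[Wu(2005)]{Wu} Wu, W.B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\bibitem[Xiao and Wu(2011)]{XW} Xiao, H. and Wu, W.B. (2011). Asymptotic inference of autocovariances of stationary processes. arXiv:1105.3423.
\bibitem[Zhang, Paparoditis and Politis(2021)]{ZPP} Zhang, Y., Paparoditis, E. and Politis, D.N. (2021). Simultaneous statistical inference for second order parameters of time series under weak conditions. arXiv:2110.14067.
\end{thebibliography}

\end{document}
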